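\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}\newcommand{\bS}{\mathbf S}
\newcommand{\bJ}{\mathbf J}\newcommand{\bI}{\mathbf I}\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}\newcommand{\cV}{\mathcal V}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}\newcommand{\dd}{\mathfrak d}\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\per}{per}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\osc}{osc}

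\title[The determinant formula for Gibbs permutations]{Permanents, Gibbs permutations, and the determinant formula with optimal error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
After Sinkhorn scaling, the partition function of a Gibbs random permutation is the permanent of a doubly stochastic $N\times N$ matrix $\bA$. For costs converging uniformly to a continuous function, Duan, Lyu and Powell expressed its limit through a Fredholm determinant and deduced a central limit theorem. We prove a non-asymptotic determinant formula for general doubly stochastic matrices. The relative error is $O(\delta^{-1}\sum\bA_{ij}^3)$, where $\delta$ is the spectral gap, as soon as this quantity is below an absolute constant. The dependence on both parameters is optimal. When the quantity tends to zero, linear statistics are asymptotically normal under Lindeberg's condition, and both conclusions can fail otherwise. We obtain the formula in Pal's conjecture for square-integrable kernels, and an asymptotic count of perfect matchings in bipartite expanders of degree $\gg\sqrt N$. A second error bound, which does not involve the gap, covers the rank correlation Mallows model at inverse temperatures $o(N/\log^4N)$. The proof conditions a stable polynomial on one variable at a time and compares each step with Gaussian elimination.
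\end{abstract}

\maketitle

\section{Introduction}

Let $\bA$ be a doubly stochastic $N\times N$ matrix, let $\bJ$ be the matrix with all entries $1/N$, and put $\bS:=\bA-\bJ$. The \emph{Gibbs measure} of $\bA$ and its \emph{normalized partition function} are
\[
\mathsf P_{\bA}(\sigma):=\frac1{\per\bA}\prod_{i=1}^N\bA_{i\sigma(i)}\quad(\sigma\in S_N),\qquad \cD(\bA):=\frac{N^N}{N!}\per\bA .
\]

\subsection{Gibbs permutations and Schr\"odinger bridges}
Rescaling the rows and columns of a weight matrix does not change its Gibbs measure. Every permutation model with positive weights $e^{-f(i,j)}$ is therefore of the above form, with $\bA$ the discrete Schr\"odinger bridge of the cost $f$. Duan, Lyu and Powell \cite{DLP} showed that Poisson contingency tables are block counts of such permutations. Their key result \cite[Theorem 2.5]{DLP} is the limiting form of
\begin{equation}\label{eq:formula}
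\cD(\bA)\sim\det(\bI-\bS\bS^\top)^{-1/2},
\end{equation}
and from it they derive a central limit theorem for linear statistics \cite[Theorem 2.10]{DLP}. This settles conjectures of Pal \cite{Pal} and Mukherjee \cite{Muk}. Their costs converge uniformly to a continuous function, so that all entries of $\bA$ are of order $1/N$ and both sides of \eqref{eq:formula} stay bounded. We ask how far \eqref{eq:formula} and the central limit theorem extend, and with what error.

\subsection{Overview of results}
Theorem~\ref{thm:main} bounds the error in \eqref{eq:formula} by the sum of the cubes of the entries divided by the spectral gap, and also by a quantity built from return probabilities. Entries may be zero or much larger than $1/N$, the gap may tend to zero, and the two sides of \eqref{eq:formula} may be as large as $e^{N^{1/2-o(1)}}$. Theorem~\ref{thm:clt} gives the central limit theorem whenever one of the bounds tends to zero. Proposition~\ref{prop:sharp} shows that the first bound and the resulting range are optimal.

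\subsection{Organization}
Section~\ref{sec:results} contains the statements and Section~\ref{sec:background} the comparison with earlier work. Sections~\ref{sec:stable} and \ref{sec:step} develop the elimination step. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, Theorem~\ref{thm:clt} in Section~\ref{sec:clt}, and the remaining statements in Section~\ref{sec:cor}.

\subsection{Notation}
The letters $c,C$ and the symbols $O,\lesssim,\asymp$ refer to absolute constants. The Euclidean norm is $|\cdot|$ and the operator norm is $\|\cdot\|$. Products, powers and quotients of vectors are coordinatewise, $e_a$ is a basis vector, and $\one$ is the all-ones vector. We identify a quadratic form with its symmetric matrix. For a matrix $g$ we put $\|g\|_\infty:=\max|g_{ij}|$ and $\|g\|_{\bA}^2:=\sum\bA_{ij}g_{ij}^2$.

\section{Statement of results}\label{sec:results}

\subsection{Setting and error parameters}
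Put
\[
\cR(\bA):=\log\cD(\bA)+\tfrac12\log\det(\bI-\bS\bS^\top),\qquad T:=\sum_{i,j}\bA_{ij}^3,\qquad \delta:=1-\|\bS\|^2 .
\]
For $0<\rho\le1$ let
\[
G_\rho:=\sum_{r\ge1}(1-\rho)^{r-1}(\bS\bS^\top)^r,\qquad \phi(\rho):=\sum_i(G_\rho)_{ii}^2 .
\]
Thus $(G_\rho)_{ii}$ is the expected number of returns to $i$ of the Markov chain $\bA\bA^\top$ killed at rate $\rho$, minus the same number for $\bJ$. Our error parameters, which are infinite if $\delta=0$, are
\[
\cE_1:=\frac T\delta,\qquad \cE_2:=\inf_{0<s\le1/4}s^{-3}\Big(T+\int_0^1\rho^{-s}\phi(\rho)\,d\rho\Big),\qquad \cE(\bA):=\min\{\cE_1,\cE_2\}.
\]

\subsection{Partition function asymptotics}

\begin{theorem}[Determinant formula]\label{thm:main}
There are absolute constants $c,C>0$ such that every doubly stochastic matrix with $\cE(\bA)\le c$ satisfies $|\cR(\bA)|\le C\cE(\bA)$. In particular, if $\sum\bA_{ij}^3\le c\delta$, then
\[
\per\bA=\frac{N!}{N^N}\det(\bI-\bS\bS^\top)^{-1/2}\Big(1+O\Big(\frac1\delta\sum_{i,j}\bA_{ij}^3\Big)\Big).
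\]
\end{theorem}

In the setting of \cite{DLP} we have $\cE_1\le e^{6\osc(f)}/N$. For a $d$-regular bipartite graph with $N$ vertices on each side and biadjacency matrix $d\bA$, we have $\cE_1=N/(d^2\delta)$. Hence the number $d^N\per\bA$ of perfect matchings is determined asymptotically by the spectrum whenever $d\gg\sqrt{N/\delta}$.

The Fredholm determinant in Pal's conjecture is defined when the limiting kernel is square integrable, and we can now treat this whole class. Let $W_N$ be the step function on $[0,1]^2$ with values $N(\bA_N)_{ij}$.

\begin{corollary}[Square-integrable kernels]\label{cor:L2}
Suppose that $W_N\to W$ in $L^2([0,1]^2)$ and that the integral operator $\cS$ with kernel $W-1$ has norm less than one. The latter is automatic if $W>0$ almost everywhere. Then $\cE(\bA_N)\to0$ and $\cD(\bA_N)\to\det_{\mathrm F}(I-\cS^*\cS)^{-1/2}$.
\end{corollary}

The hypotheses of \cite[Theorem 2.5]{DLP} imply this $L^2$ convergence \cite[Lemma 7.8]{DLP}, so that theorem is a special case.

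\subsection{Fluctuations}
For a real $N\times N$ matrix $g$ let
\[
\Upsilon(g):=\sum_ig_{i\sigma(i)}-\sum_{i,j}\bA_{ij}g_{ij},\qquad V(g):=\min_{a,b\in\R^N}\sum_{i,j}\bA_{ij}(g_{ij}-a_i-b_j)^2 .
\]

\begin{theorem}[Central limit theorem]\label{thm:clt}
Consider a sequence of pairs $(\bA,g)$ with $\cE(\bA)\to0$, and let $\sigma\sim\mathsf P_{\bA}$. Suppose that $\|g\|_{\bA}$ is bounded, $V(g)\to v$, and
\begin{equation}\label{eq:lind}
\sum_{i,j:\,|g_{ij}|>\varepsilon}\bA_{ij}g_{ij}^2\longrightarrow0\qquad\text{for every }\varepsilon>0 .
\end{equation}
Then $\Upsilon(g)\Rightarrow\mathcal N(0,v)$. If $\|g\|_\infty\to0$, then all moments converge as well.
\end{theorem}

Bounded test functions, as in \cite{DLP}, correspond to $\|g\|_\infty=O(N^{-1/2})$. For $\bA=\bJ$ this is the combinatorial central limit theorem of Hoeffding \cite{Hoe} under Motoo's condition \cite{Mot}.

\subsection{Contingency tables and Mallows-type permutations}
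Let $Z$ be a nonnegative matrix with positive integer row sums $r_i$, column sums $c_j$ and total $N$. Let $\mathbf Y$ have independent $\mathrm{Poisson}(Z_{ij})$ entries, and let $\mathbf X$ be $\mathbf Y$ conditioned to have margins $(r,c)$. Every table in \cite{DLP} has this form, with $Z$ its Schr\"odinger bridge. Let $s_1\ge s_2\ge\cdots$ be the singular values of $\big(Z_{ij}/\sqrt{r_ic_j}-\sqrt{r_ic_j}/N\big)$.

\begin{corollary}[Poisson tables]\label{cor:tables}
If $\cE_Z:=(1-s_1^2)^{-1}\sum Z_{ij}^3/(r_ic_j)^2$ is below an absolute constant, then
\[
\P(\mathbf Y\text{ has margins }(r,c))=\frac{N!}{(eN)^N}\prod_i\frac{r_i^{r_i}}{r_i!}\prod_j\frac{c_j^{c_j}}{c_j!}\prod_l(1-s_l^2)^{-1/2}\,(1+O(\cE_Z)).
\]
If $\cE_Z\to0$, then Theorem~\ref{thm:clt} holds for $\sum g_{ij}(\mathbf X_{ij}-Z_{ij})$, with $Z$ in place of $\bA$ in $\|g\|_{\bA}$, $V(g)$ and \eqref{eq:lind}.
\end{corollary}

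\begin{corollary}[Low temperature]\label{cor:mallows}
Fix $\alpha>0$, let $1\le\beta\le N^{\alpha/2}$, and let $\bA$ be the doubly stochastic scaling of $\big(\exp(-\beta|i/N-j/N|^\alpha)\big)_{i,j}$. Then, for large $N$,
\[
\cE(\bA)\le C_\alpha\,\beta^{2/\alpha}N^{-1}\log^4N .
\]
Thus \eqref{eq:formula} and Theorem~\ref{thm:clt} hold for $\beta=o(N/\log^4N)$ in the rank correlation model $(\alpha=2)$, and for $\beta=o(\sqrt N/\log^2N)$ in the footrule model $(\alpha=1)$.
\end{corollary}

\subsection{Optimality}

\begin{prop}\label{prop:sharp}
In \textup{(i)--(iii)} let $\bA=(1-t)\bJ+t\bI$, let $\lambda>0$ be fixed, and let $N\to\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $N^{-2/3}\ll t\ll1$, then $\delta\to1$ and $\cR(\bA)\sim\frac23\cE_1$.
\item If $t=\lambda N^{-1/3}$ and $g=\bI/\sqrt{Nt}$, then $\cE_1\to\lambda^3$, $\|g\|_\infty\to0$ and $\|g\|_{\bA},V(g)\to1$, but $\Upsilon(g)\Rightarrow\mathcal N(\lambda^{3/2},1)$.
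\item If $t=\lambda N^{-1/2}$, then $W_N\to1$ in $L^r$ for every $r<2$, but $\cD(\bA)\to e^{\lambda^2/2}$.
\item Let $N=2n$, and let $\bA$ equal $(n-b)/n^2$ on the two diagonal $n\times n$ blocks and $b/n^2$ elsewhere. As $n\to\infty$ with $b$ fixed, $T\to0$, $\cE_1\to1/(2b)$, and $\cR(\bA)$ has a limit equal to $1/(16b)+O(b^{-2})$ for large $b$.
\end{enumerate}
\end{prop}

So the error $T/\delta$ is attained both with a large gap and with a vanishing gap. Neither \eqref{eq:formula} nor Theorem~\ref{thm:clt} holds for all sequences with $\cE_1$ bounded by a given small constant.

\section{Background and discussion}\label{sec:background}

\subsection{Determinantal approximations of the permanent}
Formula \eqref{eq:formula} is due to McCullagh \cite{McC}. He obtained it, with error $O(1/N)$, by counting orders in a cumulant series, assuming a uniform gap and that all moments of the entries of $N\bS$ stay bounded. Theorem~\ref{thm:main} gives this rate from the third moment alone. McCullagh also examined the matrices of Proposition~\ref{prop:sharp}(iv) numerically. His theorem is the input to Tripathi's proof of Pal's conjecture \cite{Tri} and to \cite{DLP}. We do not use it.

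Ottolini and Starr \cite{OS} treat block-uniform matrices. Divoux and Wang \cite[Proposition 3.1]{DW} reprove \eqref{eq:formula} for entries $O(1/N)$ and a uniform gap. In the same regime, Yi \cite{Yi} develops a convergent approximation scheme, which also handles hafnians. Li \cite[Theorem 2.1]{Li} assumes in addition that the rows and columns of $\bS$ have small $\ell^1$ norm, and obtains a remainder smaller than ours in that case. In all these results the determinant stays bounded. Han and Niles-Weed \cite{HNW} give spectral upper bounds for positive semidefinite $\bA$.

\subsection{The method}
We extract the permanent from $\prod_j\sum_i\bA_{ij}x_i$ one variable at a time, as in Gurvits's proof of the van der Waerden bound \cite{Gur}. We show that each step changes the covariance matrix, which is a graph Laplacian, almost exactly by a Schur complement. The idea of averaging the errors of approximate Schur complements over the choice of pivot comes from Kyng and Sachdeva \cite{KS}. The Gaussian integral in Section~\ref{sec:terminal} is related to those in \cite{DW,Yi}. The passage from partition functions to fluctuations follows \cite[Section 8]{DLP}.

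The proof of Theorem~\ref{thm:main} uses only stability. It therefore applies also to the mixed discriminant of positive semidefinite matrices $B_1,\dots,B_N$ with unit traces and sum $\bI$, with $T=\sum\tr B_a^3$ and with $(\tr B_aB_b)_{a,b}$ in place of $\bA\bA^\top$.

\subsection{Open questions}
We do not know whether $|\cR|\le C\cE_1$ also holds when $\cE_1$ is large. In Corollary~\ref{cor:mallows} we have $T\asymp_\alpha\beta^{2/\alpha}/N$, so the bound on $\cE$ is within logarithmic factors of the best possible. We expect, but have not proved, that $\beta^{2/\alpha}=o(N)$ is the exact range of \eqref{eq:formula} there. Proposition~\ref{prop:sharp}(ii) does not exclude a central limit theorem in a larger range with a different centering.

\section{Stable polynomials and their Green functions}\label{sec:stable}

\subsection{Trace forms}
Let $\mathscr S_k$ be the set of polynomials $p(x_1,\dots,x_k)$ with the following properties. The polynomial is homogeneous of degree $k$, has nonnegative coefficients, and satisfies $p(\one)=1$. It is \emph{stable}, that is, nonzero when all $\operatorname{Im}x_a>0$. Finally, if $X$ is the random vector with generating function $p$, then the kernel of its covariance matrix $L$ consists of the constants. Put $m:=\E X$ and $\mu:=m-\one$.

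We use two known facts. First, $\operatorname{Im}(\partial_ip/p)\le0$ when all $\operatorname{Im}x_a>0$, and $\partial_ip|_{x_i=0}$ is stable or zero \cite[Section 2]{Wag}. The second is the Helton--Vinnikov theorem \cite{HV,LPR}: a real form $f(r,s,t)$ of degree $k$ with $f(1,0,0)=1$, which is real-rooted in $r$ for all real $s,t$, equals $\det(rI+sB+tH)$ for some real symmetric $k\times k$ matrices $B,H$. Hence any two vectors $b,h\in\R^k$ are \emph{represented} by matrices with
\[
p(r\one+sb+th)=\det(rI+sB+tH).
\]
The eigenvalues of $H$ depend only on $h$, and they are nonnegative if $h\ge0$.

Let $\tau_j(h):=\tr H^j$. This is a form of degree $j$ in $h$, and we write $\tau(h_1,\dots,h_j)$ for its symmetric multilinear form. Then $\log p(\one+h)=\sum_j(-1)^{j-1}\tau_j(h)/j$ and $\tau(b,h,\dots,h)=\tr(BH\cdots H)$. An argument $\one$ may be deleted from $\tau$. Since $3\tau(b,b,h,h)=2\tr B^2H^2+\tr BHBH$,
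\begin{equation}\label{eq:bbhh}
\tfrac23\tr B^2H^2\le\tau(b,b,h,h)\le\tr B^2H^2\qquad\text{if }b\ge0 .
\end{equation}

Let $v_a:=e_a/m_a$. A matrix representing $v_a$ is positive semidefinite with trace one. Hence $\tau(v_a,h,\dots,h)$, with $j$ copies of $h$, is the $j$th moment of a probability measure $\varsigma_{a,h}$ on $\R$. Define
\[
K_{ab}:=\tau(v_a,v_b)\ge0,\qquad \kappa_a:=K_{aa},\qquad t_a:=\tau_3(v_a),\qquad T:=\sum_a\tau_3(e_a).
\]
By Jensen's inequality, $k^{-2}\le\kappa_a^2\le t_a$ and $T\ge1/k$. The formula
\[
(Kh)_i=\pi_i(h):=\tau(v_i,h)=\sum_bK_{ib}m_bh_b
\]
defines a Markov operator $K$, which is self-adjoint and positive semidefinite on $L^2(m)$. The covariance form is
\[
\cL(h,f):=h^\top Lf=\tau(hf)-\tau(h,f)=\langle h,(I-K)f\rangle_m ,
\]
and we write $\cL(h):=\cL(h,h)$. When an index $i$ is understood, let $h^\circ:=h-\pi_i(h)\one$ and $\Gamma_i(h):=\pi_i((h^\circ)^2)$. Then
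\begin{equation}\label{eq:Gamma}
\sum_im_i\Gamma_i(h)=\langle h,(I-K^2)h\rangle_m\le2\cL(h).
\end{equation}
Let $\det'$ denote the product of the nonzero eigenvalues, and put
\[
\cR(p):=\log\Big(\frac{k^k}{k!}\P(X=\one)\Big)+\tfrac12\log{\det}'(I-K).
\]
If $\delta>0$, then $p_{\bA}(x):=\prod_j\sum_i\bA_{ij}x_i$ lies in $\mathscr S_N$. It has $m=\one$ and $K=\bA\bA^\top$, and its $T$ and $\cR$ are those of $\bA$.

In the next two lemmas we assume $\frac12\le m_a\le2$ for all $a$. Part (i) below is an analogue of Kadison's inequality.

\begin{lemma}\label{lem:moments}
Let $h\in\R^k$, and let $\xi$ be a standard Gaussian vector.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\tau(v_i,h,h)\le\pi_i(h^2)$.
\item $\sum_i\big[\tau(v_i,h^\circ,h^\circ,h^\circ,h^\circ)+\pi_i((h^\circ)^4)\big]\lesssim\cL(h,h^3)$.
\item $\tau_j(h)\le\sum_am_ah_a^j$ for $j=2,4$.
\item $\E\,\tau_4(\sum_a\xi_av_a)\lesssim T$.
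\end{enumerate}
\end{lemma}

\begin{proof}
(i) The real rational function $z\mapsto(\partial_ip/p)\big((z/(1-zh_b))_b\big)$ maps the upper half-plane into the closed lower half-plane. It therefore has the form $c-c'z+\sum_lr_l/(z-z_l)$ with $z_l\in\R$ and $c',r_l\ge0$, so its regular part at $0$ is nonincreasing. By homogeneity, its expansion at $0$ is
\[
m_i/z-\tau(e_i,h)+z\big(\tau(e_i,h,h)-\tau(e_i,h^2)\big)+O(z^2).
\]

(ii) A central fourth moment is at most $16$ times the fourth moment about any point, so we may center at $h_i$. Use $(x-y)^4\le4(x-y)(x^3-y^3)$ and
\[
\sum_im_i\int(x-h_i)(x^3-h_i^3)\,d\varsigma_{i,h}=\tau_4(h)-\tau_4(h)-\tau(h^3,h)+\tau(h^4)=\cL(h,h^3).
\]
Similarly, $\sum_{i,b}m_im_bK_{ib}(h_b-h_i)(h_b^3-h_i^3)=2\cL(h,h^3)$.

(iii) Apply H\"older's inequality to $\tau_j(h)=\sum_am_ah_a\int x^{j-1}d\varsigma_{a,h}$, using $\sum_am_a\int x^jd\varsigma_{a,h}=\tau_j(h)$.

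(iv) Let $h=\sum\xi_av_a$. Gaussian integration by parts gives $\E\tau_4(h)=3\sum_a\E\tau(v_a,v_a,h,h)$. By \eqref{eq:bbhh} and Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
\tau(v_a,v_a,h,h)\le\big(t_a\,\tau(v_a,h,h,h,h)\big)^{1/2}.
\end{equation}
Hence $\E\tau_4(h)\lesssim(T\,\E\tau_4(h))^{1/2}$.
\end{proof}

\subsection{Green functions}
For $y$ with zero sum let
\[
\cL^*(y):=\max_h\{2y\cdot h-\cL(h)\},\qquad \cG(y):=\cL^*(y)-\sum_ay_a^2/m_a\ge0 .
\]
Let $G$ be the symmetric matrix with $G\one=0$ and $y^\top Gy=\cG(y)$. The maximum is attained at $y/m+Gy$. Also $\cL(Gy)\le\cG(y)$, because $\cG\le\cL^*$. Put $G_\rho:=G(I+\rho G)^{-1}$. Then
\begin{equation}\label{eq:var}
y^\top G_\rho y=\min_{\sum d_b=0}\{\cG(y-d)+|d|^2/\rho\},\qquad\text{with minimizer }d=\rho G_\rho y .
\end{equation}
Define $\gamma_a(\rho):=(G_\rho)_{aa}$ and $\phi(\rho):=\sum_a\gamma_a(\rho)^2$. For $p_{\bA}$ this agrees with Section~\ref{sec:results}. Finally, let
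\[
\Phi_s:=\int_0^1\rho^s\phi\,d\rho,\qquad \Theta:=\Big(\int_0^1(\rho\phi)^{1/3}\frac{d\rho}\rho\Big)^{3/2},\qquad M:=\cL^*(\mu)\ge\sum_a\frac{\mu_a^2}{m_a}.
\]
H\"older's inequality gives, for $s,x>0$,
\begin{equation}\label{eq:holder}
\Theta^2\le4s^{-2}\Phi_{-s},\qquad \Theta^2\lesssim x\Phi_{1/4}+x^{-1}\Phi_{-1/4}.
\end{equation}
As $\phi$ is nonincreasing, $\rho\phi(\rho)\le\Theta^2$, and hence $\int_0^1(\phi/\rho)^{1/2}d\rho\le\Theta$.

\begin{lemma}\label{lem:green}
We have $\sum_a(\kappa_a-1/k)^2\asymp\phi(1)$ and $\max_aG_{aa}\lesssim\Theta+\Theta^2$. If a quadratic form $\cQ$ is invariant under adding constants and $|\cQ(h)|\le\cL(h,h^3)^{1/2}$ for all $h$, then $|\tr(G\cQ)|\lesssim\Theta$.
\end{lemma}

\begin{proof}
Let $Y_\rho$ be the operator on $L^2(m)$ that vanishes on constants and equals $\sum_{r\ge1}(1-\rho)^{r-1}K^r$ on their orthogonal complement. Write $Y_\rho(a,b)$ for its kernel with respect to $m$. On zero-sum vectors the kernel $Y_0$ is the form $\cG$, and $Y_\rho=Y_0(I+\rho Y_0)^{-1}$ satisfies \eqref{eq:var} with $\sum d_b^2/m_b$ in place of $|d|^2$. So the forms $Y_\rho$ and $G_\rho$ agree up to a factor $2$ on the vectors $e_a-e_b$.

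Each of the two kernels annihilates a probability vector with entries at most $2/k$. By convexity, its $a$th diagonal entry is at most $2/k$ times the sum over $b$ of its values on $e_a-e_b$. Conversely, the value on $e_a-e_b$ is at most twice the sum of the two diagonal entries. Hence
\[
\sum_aY_\rho(a,a)^2\asymp\phi(\rho),\qquad \max_aY_0(a,a)\asymp\max_aG_{aa}.
\]
Since $Y_1(a,a)=\kappa_a-1/k$, the first claim follows.

We have $Y_\rho(a,b)\ge-1/(\rho k)$ and $\sum_bm_bY_\rho(a,b)=0$, so $\sum_bm_b|Y_\rho(a,b)|\le2/\rho$. By H\"older's inequality and $Y_\rho(a,b)^2\le Y_\rho(a,a)Y_\rho(b,b)$,
\[
-\frac{d}{d\rho}Y_\rho(a,a)=\sum_bm_bY_\rho(a,b)^2\lesssim\rho^{-2/3}\,Y_\rho(a,a)^{2/3}\phi(\rho)^{1/3}.
\]
Integration gives $Y_0(a,a)^{1/3}\le Y_1(a,a)^{1/3}+C\Theta^{2/3}$, which proves the second claim.

For the third, write $Y_0=Y_1+\int_0^1Y_\rho^2\,d\rho$. If $h$ is centered Gaussian with covariance kernel $Y$, then
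\[
\tr(Y\cQ)^2\le\E\cL(h,h^3)=3\sum_am_aY(a,a)\,((I-K)Y)(a,a).
\]
For $Y=Y_1$ this is $O(\phi(1))$. For $Y=Y_\rho^2$ it is $O(\phi(\rho)/\rho)$, because $Y_\rho^2\preceq Y_\rho/\rho$ and $0\preceq(I-K)Y_\rho^2\preceq Y_\rho$. Take square roots and integrate.
\end{proof}

\section{Conditioning on one coordinate}\label{sec:step}

Put
\[
\eta:=T^{1/3}+|\mu|,\qquad U:=T+|\mu|^2,\qquad E:=U+\sqrt U\,\Theta .
\]
Call $p\in\mathscr S_k$ \emph{admissible} if $\eta$ and $\Theta$ are below a sufficiently small absolute constant. Then $k\ge1/T$ is large. Also $\cL^*(e_a-e_b)\lesssim1$ by Lemma~\ref{lem:green}, so that
\begin{equation}\label{eq:osc}
(\max h-\min h)^2\lesssim\cL(h).
\end{equation}
Let $q_i$ be the generating function of $(X_a)_{a\ne i}$ given $X_i=1$, that is, the normalization of $\partial_ip|_{x_i=0}$. For a functional $F$, put $\dd F:=\sum_i(F(q_i)-F(p))$.

\begin{prop}[One step]\label{prop:step}
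If $p$ is admissible, then $q_i\in\mathscr S_{k-1}$ for all $i$, and:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\cR(p)=\cR(q_i)+r_i$ with $\sum_i|r_i|\lesssim E$;
\item $\dd T\le-\frac34T+C(\phi(1)+1/k)$;
\item $\dd M\le-\frac12|\mu|^2+C(\sqrt{TM}+T+EM)$;
\item $\dd\Phi_s\le s\Phi_s-\phi(1)+C\eta(\Phi_s+T)$ for $|s|\le\frac14$.
\end{enumerate}
\end{prop}

\subsection{Local estimates}
Fix $i$, and let primes refer to $q_i$. Put $\epsilon_i:=|\mu_i|+\sqrt{t_i}$ and $\nu_a:=m_a'-m_a$ for $a\ne i$. Let
\[
\cH_i:=\{h:h_i=0=\pi_i(h)\}.
\]
Every function on $[k]\setminus\{i\}$ agrees, up to a constant, with a unique element of $\cH_i$. The elements of $\cH_i$ satisfy $(Lh)_i=0$, so $\cL|_{\cH_i}$ is the Schur complement of $L$ at $i$. With one or two arguments, let
\[
w_i(\cdot):=\epsilon_i\tau(v_i,\cdot)+\tau(v_i,v_i,\cdot),\qquad \cW_i(h):=w_i(h^\circ,h^\circ)+w_i((h^\circ)^2).
\]
A matrix representing $v_i$ has norm $O(\eta)$. So \eqref{eq:bbhh}, \eqref{eq:Gamma} and Lemma~\ref{lem:moments}(i) give
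\begin{equation}\label{eq:w}
\begin{gathered}
0\le w_i(e_a)\lesssim\eta K_{ia},\qquad w_i(\one)\le2\epsilon_i,\qquad 0\le w_i(h,h)\lesssim\eta\,\tau(v_i,h,h),\\
\cW_i(h)\lesssim\eta\Gamma_i(h)\lesssim\eta\cL(h).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:local}
For $a\ne i$ and $h\in\cH_i$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\log\P(X_i=1)=-1+\kappa_i/2+O(\epsilon_i^2)$;
\item $|\nu_a|\lesssim w_i(e_a)$ and $|\nu\cdot h|\lesssim(t_i\Gamma_i(h))^{1/2}$;
\item $\cL'(h)=\cL(h)+\sum_b\nu_bh_b^2+O(w_i(h,h))$;
\item $\tau_3'(e_a)\le\tau_3(e_a)+C\eta\,\tau(v_i,e_a,e_a,e_a)+C\tau(v_i,e_a)\tau(v_i,e_a,e_a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be any vector with $h_i=0$, and let $(B,H)$ represent $(v_i,h)$. Put
\[
R:=(I-m_iB)^{-1},\qquad D:=R-I,\qquad \hat B:=DR/\tr D .
\]
Differentiating $\det(I+sm_iB+zH)$ at $s=-1$ gives
\[
\P(X_i=1)\,q_i(\one+zh)=\det(R^{-1}+zH)\,\tr\big(m_iB(R^{-1}+zH)^{-1}\big).
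\]
At $z=0$, the logarithm of the right side is $-m_i-m_i^2\kappa_i/2+\log m_i+m_i\kappa_i+O(t_i)$. This proves (i). Expanding the logarithm in $z$, with $u_j:=\tr(\hat BH(RH)^{j-1})$, we get
\[
\tau_1'=\tr RH-u_1,\qquad \tau_2'=\tr(RH)^2-2u_2+u_1^2,\qquad \tau_3'=\tr(RH)^3-3u_3+3u_1u_2-u_1^3 .
\]
The matrices $D$ and $\hat B$ are functions of $B$. Eigenvalue by eigenvalue,
\[
D=m_iB+O(B^2),\qquad \hat B=B+O(\kappa_iB+B^2).
\]

We have $\nu\cdot h=\tr((D-\hat B)H)$. Taking $h=e_a$, so that $H\succeq0$, gives the first bound in (ii). If $h\in\cH_i$, then $\tr BH=0$. By Cauchy--Schwarz and $\tr B(\kappa_i+B)^2\le4t_i$, both $\nu\cdot h$ and $u_1$ are then $O((t_i\tr BH^2)^{1/2})$. This completes (ii). Next,
\[
\tau_2'-\tau_2=2\tr((D-\hat B)H^2)+\tr DHDH-2\tr\hat BHDH+u_1^2=O(\epsilon_i\tr BH^2+\tr B^2H^2).
\]
Since $\cL'(h)=\tau_1'(h^2)-\tau_2'(h)$, (iii) follows from \eqref{eq:bbhh}.

For (iv), take $h=e_a$. Then
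\[
\tr(RH)^3-3u_3-\tr H^3=3\tr((D-\hat B)H^3)+3\tr((D-2\hat B)HDH^2)+\tr((D-3\hat B)HDHDH).
\]
The first term is $O(\eta\tr BH^3)$. The last is nonpositive, since $HDHDH\succeq0$ and $D\preceq3\hat B$. For the middle term, work in an eigenbasis of $H$ and use $xy^2\le x^3+y^3$ and Cauchy--Schwarz. This bounds it by $C\tr B^2H^3\lesssim\eta\tr BH^3$. Finally, $0\le u_1\lesssim\tr BH$ and $u_2\lesssim\tr BH^2$.
\end{proof}

By (ii), (iii) and \eqref{eq:w}, we have $|\cL'-\cL|\lesssim\cW_i\lesssim\eta\cL$ on $\cH_i$. In particular $q_i\in\mathscr S_{k-1}$.

\begin{lemma}\label{lem:ell}
The nonnegative numbers $\ell_i:=\tr(G\cW_i)+\sum_aw_i(v_a^\circ,v_a^\circ)+\sum_aw_i(e_a)K_{ia}$ satisfy $\sum_i\ell_i\lesssim E$.
\end{lemma}

\begin{proof}
By \eqref{eq:CS}, Cauchy--Schwarz and Lemma~\ref{lem:moments}(i),
\[
w_i(h,h)\le2\epsilon_i\,\tau(v_i,h,h,h,h)^{1/2},\qquad |w_i(f)|\le2\epsilon_i\,\pi_i(f^2)^{1/2}.
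\]
Also $\sum\epsilon_i^2\lesssim U$. Lemma~\ref{lem:moments}(ii) now gives $\sum_i\cW_i(h)\lesssim(U\cL(h,h^3))^{1/2}$. So the first terms of the $\ell_i$ sum to $O(\sqrt U\Theta)$, by Lemma~\ref{lem:green}. With $h=\sum\xi_av_a$, the second terms sum to
\[
\E\sum_iw_i(h^\circ,h^\circ)\lesssim(U\,\E\tau_4(h))^{1/2}\lesssim U .
\]
Since $K_{ia}\le\kappa_i+\kappa_a$, the third terms sum to at most $\sum_i(2\epsilon_i^2+w_i(\kappa))\lesssim U$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:step}}

\begin{proof}[\textbf{Proof of (a)}]
Let $\Sigma$ be the covariance of the Gaussian measure on $\cH_i$ with density proportional to $e^{-\cL/2}$. This measure is the law of $h^\circ$ given $(Lh)_i=0$, where $h$ is Gaussian, modulo constants, with covariance $\operatorname{diag}(1/m)+G$. Conditioning decreases covariance, so the form $h\mapsto w_i(h,h)$ has trace $O(\ell_i)$ against $\Sigma$.

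View $\pi_i$ as a probability vector and let $y=e_a-\pi_i$, where $a\ne i$. Then $\Sigma_{aa}=\cL^*(y)-y_i^2/L_{ii}$ and $\sum_by_b^2/m_b=1/m_a-2K_{ia}+O(\kappa_i)$. Hence
\[
|\Sigma_{aa}-1/m_a|\lesssim\kappa_i+K_{ia}+\cG(e_a-\pi_i),\qquad\text{so}\qquad \sum_{a\ne i}w_i(e_a)|\Sigma_{aa}-1/m_a|\lesssim\epsilon_i^2+\ell_i .
\]
Let $\Omega:=\Sigma^{1/2}(\cL'-\cL)\Sigma^{1/2}$ on $\cH_i$. It has operator norm $O(\eta)$ and trace norm $O(\tr\Sigma\cW_i)=O(\epsilon_i+\ell_i)$. Therefore $\tr\Omega^2\lesssim\epsilon_i^2+\ell_i$. By Lemma~\ref{lem:local},
\[
\log\det(I+\Omega)=\sum_{a\ne i}\frac{\nu_a}{m_a}+O(\epsilon_i^2+\ell_i)=\sum_{a\ne i}\log\frac{m_a'}{m_a}+O(\epsilon_i^2+\ell_i).
\]

Let $\mathcal T(L)$ be the common value of the principal minors of $L$ of order $k-1$. Then $\det'(I-K)=k\,\mathcal T(L)/\prod m_a$. By Schur's formula, $\mathcal T(L')=\det(I+\Omega)\mathcal T(L)/L_{ii}$. Since $L_{ii}=m_i(1-m_i\kappa_i)$,
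\[
r_i=\log\P(X_i=1)+\Big(k-\frac12\Big)\log\frac k{k-1}+\frac12\log(1-m_i\kappa_i)+O(\epsilon_i^2+\ell_i).
\]
The second term is $1+O(k^{-2})$, and $k^{-2}\le\epsilon_i^2$. Lemma~\ref{lem:local}(i) gives $|r_i|\lesssim\epsilon_i^2+\ell_i$, and Lemma~\ref{lem:ell} finishes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of (b)}]
Sum Lemma~\ref{lem:local}(iv) over $i\ne a$. Jensen's inequality gives $\tau(v_i,e_a,e_a)^{3/2}\le\tau(v_i,e_a,e_a,e_a)$, and the right side has total $O(T)$. By H\"older's inequality,
\[
\dd T\le-T+C\eta T+CT^{2/3}\Big(\sum_{i,a}K_{ia}^3\Big)^{1/3}.
\]
Now use $\sum K_{ia}^3\le\sum K_{ia}\kappa_i\kappa_a\lesssim|\kappa|^2\lesssim\phi(1)+1/k$ and Young's inequality.
\end{proof}

\begin{proof}[\textbf{Proof of (c)}]
Let $\psi:=\mu/m+G\mu$ and $\psi^i:=(\psi-\mu_ie_i/L_{ii})^\circ$. Then $\psi^i$ maximizes $2\mu\cdot h-\cL(h)$ on $\cH_i$, with value $M-\mu_i^2/L_{ii}$. For $h=\psi^i+d$ with $d\in\cH_i$, Lemma~\ref{lem:local} gives
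\[
2\mu'\cdot h-\cL'(h)\le M-\frac{\mu_i^2}{L_{ii}}-(1-C\eta)\cL(d)+C\sqrt{t_i}\big(\Gamma_i(\psi^i)^{1/2}+\cL(d)^{1/2}\big)+C\cW_i(\psi^i).
\]
Maximizing over $d$,
\[
M'\le M-\mu_i^2/L_{ii}+C\big[(t_i\Gamma_i(\psi^i))^{1/2}+t_i+\cW_i(\psi^i)\big].
\]
By \eqref{eq:Gamma}, $\sum_i\Gamma_i(\psi^i)\lesssim M$. Since $\cW_i(G\mu)\le\tr(G\cW_i)\cG(\mu)$, we also have
\[
\sum_i\cW_i(\psi^i)\lesssim\eta\cL(\mu/m)+\eta|\mu|^2+\sum_i\ell_iM\lesssim\eta|\mu|^2+EM .
\]
Summing over $i$ and using $L_{ii}\le1+\eta$ proves (c).
\end{proof}

\begin{proof}[\textbf{Proof of (d)}]
\emph{Step 1: The change in $\cG$.} Let $a\ne i$, and let $\chi$ have sum one and $\chi_i=0$. Put $y:=e_a-\chi$ and $f:=Gy-\chi/m$. We claim that
\begin{equation}\label{eq:dG}
\cG'(y)-\cG(y)\le C\eta\big[K_{ia}(|f_a^\circ|+|\chi_a|)+\tau(v_i,v_a,v_a)+\Gamma_i(f)+\pi_i(\chi^2)\big].
\end{equation}
The maximizer $v_a+f$ for $\cL^*(y)$ satisfies $(L(v_a+f))_i=y_i=0$. So every $h\in\cH_i$ can be written as
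\[
h=(v_a+f)^\circ+d=v_a+z,\qquad z=f^\circ-K_{ia}\one+d,\qquad d\in\cH_i .
\]
By Lemma~\ref{lem:local} and \eqref{eq:w},
\[
2y\cdot h-\cL'(h)\le\cL^*(y)-\cL(d)-\frac{\nu_a}{m_a^2}+C\eta\big[K_{ia}|z_a|+\pi_i(z^2)+\tau(v_i,v_a,v_a)+\Gamma_i(f)+\Gamma_i(d)\big].
\]
We have $|d_a|\lesssim\cL(d)^{1/2}$ by \eqref{eq:osc}, and $K_{ia}^2\le\tau(v_i,v_a,v_a)$. Hence $-\cL(d)$ absorbs all terms containing $d$, at the cost of $C\eta\,\tau(v_i,v_a,v_a)$. On the other hand,
\[
\sum_by_b^2\Big(\frac1{m_b'}-\frac1{m_b}\Big)=-\frac{\nu_a}{m_a^2}+O\big(\eta[K_{ia}^2+K_{ia}|\chi_a|+\pi_i(\chi^2)]\big).
\]
Subtracting proves \eqref{eq:dG}.

\emph{Step 2: A test vector.} Fix $\rho\in(0,1]$ and write $G_{ab}^\rho$ for the entries of $G_\rho$. By \eqref{eq:var},
\[
\gamma_a+\frac1{\rho k}=\min_{\sum\chi_b=1}\{\cG(e_a-\chi)+|\chi|^2/\rho\},\qquad\text{with minimizer }\chi^a:=\one/k+\rho G_\rho e_a .
\]
Put $y^a:=e_a-\chi^a=(I+\rho G)^{-1}(e_a-\one/k)$. Then
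\[
|y^a|\le1,\qquad \cG(y^a)\le\gamma_a\lesssim1,\qquad |\chi^a|^2\le1/k+\rho\gamma_a,\qquad \rho\gamma_a(\rho)\le\gamma_a(1)\lesssim\eta .
\]
Take $\chi:=\chi^a-\theta y^i$ with $\theta:=\chi_i^a/(1-\chi_i^i)$, so that $\chi_i=0$. The objective at $\chi$ exceeds its minimum by $\theta^2(\cG(y^i)+|y^i|^2/\rho)=\theta^2(1-\chi^i_i)/\rho$. Using $\chi$ in the minimum for $q_i$, we obtain
\[
\gamma_a'\le\gamma_a+\frac1\rho\Big[\frac{(1/k+\rho G^\rho_{ai})^2}{1-1/k-\rho\gamma_i}-\frac1{k(k-1)}\Big]+(\cG'-\cG)(e_a-\chi).
\]
The middle term equals $\rho(G^\rho_{ai})^2+\frac2kG^\rho_{ai}+O\big(\eta[\rho(G^\rho_{ai})^2+(\gamma_a+\gamma_i)/k]\big)$.

In \eqref{eq:dG} we have $f=f^a+\theta u$, where $f^a:=G_\rho e_a-\chi^a/m$ and $u:=y^i/m+Gy^i$. Here $\cL(u)=\cL^*(y^i)\lesssim1$, so $\Gamma_i(u)$ and $|u_a^\circ|$ are $O(1)$. Moreover $|f^a_b|+|\chi^a_b|\lesssim\gamma_a+\gamma_b+1/k$ and $K_{ia}|\theta|\le K_{ia}^2+\theta^2$. Hence
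\[
0\le\gamma_a'\le\gamma_a+\Delta_{ai},\qquad \Delta_{ai}:=\rho(G^\rho_{ai})^2+\tfrac2kG^\rho_{ai}+C\eta\,\Xi_{ai},
\]
where
\[
\Xi_{ai}:=\rho(G^\rho_{ai})^2+\frac{\gamma_a+\gamma_i}k+K_{ia}\Big(\gamma_a+\pi_i(\gamma)+\frac1k\Big)+\tau(v_i,v_a,v_a)+\Gamma_i(f^a)+\pi_i((\chi^a)^2)+(\chi^a_i)^2 .
\]

\emph{Step 3: Summation.} We have $\sum_i\rho(G^\rho_{ai})^2=-\rho\,d\gamma_a/d\rho\le\gamma_a$ and $\cL(f^a)\lesssim\gamma_a+1/k$. Together with \eqref{eq:Gamma}, this gives
\[
\sum_i\Xi_{ai}\lesssim\gamma_a+\frac1k\sum_b\gamma_b+(K^2\gamma)_a+\kappa_a,\qquad\text{so}\qquad \sum_a\Big(\sum_i\Xi_{ai}\Big)^2\lesssim\phi+T .
\]
Since $(G^\rho_{ai})^2\le\gamma_a\gamma_i$ and $\rho\gamma_i\lesssim\eta$, it follows that $\sum_{a,i}\Delta_{ai}^2\lesssim\eta(\phi+T)$. Also $\sum_{i\ne a}G^\rho_{ai}=-\gamma_a\le0$. Squaring the bound on $\gamma_a'$ and summing over $a\ne i$ yields
\[
\dd\phi(\rho)\le-\frac{d}{d\rho}(\rho\phi)+C\eta(\phi+T).
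\]
Multiply by $\rho^s$ and integrate by parts.
\end{proof}

\section{Proof of the partition function asymptotics}\label{sec:main}

\subsection{Polynomials close to the uniform one}\label{sec:terminal}
The elimination stops when $K$ is nearly of rank one.

\begin{prop}\label{prop:terminal}
There is an absolute constant $c_1>0$ such that $|\cR(p)|\lesssim U$ for every admissible $p$ with $k\phi(1)\le c_1$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:green}, $\varkappa:=\sum_a(\kappa_a-1/k)\lesssim\sqrt{c_1}$ is as small as we wish. Put
\[
y(z):=\sum_az_a(v_a-\one/k),\qquad Q_j(z):=\tau_j(y(z)),
\]
so that $y(m)=0$ and $Q_1=0$. Let $P_j(z)$ be the $j$th elementary symmetric function of the eigenvalues of $y(z)$. Then $p(z/m)=\sum_j(\sum_az_a/k)^{k-j}P_j(z)$. Writing $\langle P\rangle$ for the sum of the coefficients of the squarefree monomials of $P$, we get
\begin{equation}\label{eq:coef}
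\frac{k^k}{k!}\P(X=\one)=\prod_am_a\sum_{j\le k}\frac{k^j(k-j)!}{k!}\langle P_j\rangle .
\end{equation}
Here $\log\prod m_a=O(|\mu|^2)$ and $0\le k^j(k-j)!/k!-1\le j^2e^j/k$.

\emph{Step 1: Removing the higher traces.} Let $\omega_a$ be independent copies of $2e^{\ii\theta}$, where $\theta$ has density $(1+\cos\theta)/2\pi$. Then $\E\omega_a=1$ and $\E\omega_a^l=0$ for $l\ge2$, so $\langle P\rangle=\E P(\omega)$. A form of degree $j$ satisfies
\[
P(z)=\frac{2^j}{2\pi}\int_0^{2\pi}P(\operatorname{Re}e^{-\ii\theta}z)e^{\ii j\theta}d\theta .
\]
Hence $|\langle P\rangle|\le2^j\sup_x\E|P(x)|$, where $x$ ranges over random vectors with i.i.d.\ coordinates in $[-2,2]$.

The functions $Q_2^{1/2}$ and $Q_4^{1/4}$ are seminorms, since any two vectors have a common representation. On $\one=m-\mu$ both are at most $|\mu|\sqrt\varkappa$. For a standard Gaussian $\xi$ we have $\E Q_2(\xi)=\varkappa$, and $\E Q_4(\xi)\lesssim T+1/k\lesssim T$ by Lemma~\ref{lem:moments}(iv). By symmetrization, the contraction principle and the equivalence of Gaussian moments \cite[Chapters 3 and 4]{LT}, every seminorm satisfies $(\E\|x-\E x\|^r)^{1/r}\lesssim\sqrt r\,\E\|\xi\|$ for $r\ge1$. Thus
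\begin{equation}\label{eq:Qmom}
\E Q_2(x)^r\le(Cr\varkappa)^r\quad(r\ge1),\qquad \E Q_4(x)^2\lesssim U^2 .
\end{equation}

Fix a real $z$, and let $\lambda_l$ be the eigenvalues of $y(z)$. For complex $u$, define the forms $F_j$ by
\[
\sum_jF_j(z)u^j:=\prod_l(1+u\lambda_l)-e^{-u^2Q_2/2}(1+u^3Q_3/3).
\]
Since $\sum\lambda_l=0$, the product has modulus at most $e^{|u|^2Q_2/2}$. The difference is $O(|u|^4Q_4e^{C|u|^2Q_2})$. If $|u|^4Q_4\ge1/16$, this follows from $|Q_3|\le Q_2^{3/2}$. Otherwise it follows by expanding the logarithm of the product and using $Q_3^2\le Q_2Q_4$. Cauchy's estimate on $|u|^2=j/Q_2$ gives $F_j=0$ for $j<4$, and
\[
|P_j|\le(CQ_2/j)^{j/2},\qquad |F_j|\le C^jQ_4(Q_2/j)^{(j-4)/2}.
\]
By \eqref{eq:Qmom}, $|\langle P_j\rangle|\le(C\varkappa)^{j/2}$ and $\sum_j|\langle F_j\rangle|\lesssim U$. So the sum in \eqref{eq:coef} equals
\begin{equation}\label{eq:reduced}
\E\big[e^{-Q_2(\omega)/2}(1+Q_3(\omega)/3)\big]+O(U).
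\end{equation}

\emph{Step 2: A Gaussian integral.} Let $\zeta$ be centered Gaussian with covariance $(K_{ab}-1/k)$. Then $m\cdot\zeta=0$ and $e^{-Q_2(z)/2}=\E e^{\ii\zeta\cdot z}$. Integrating out $\omega$, the expectation in \eqref{eq:reduced} becomes
\[
\E\Big[\prod_a(1+\ii\zeta_a)\,\big(1+S(b)/3\big)\Big],\qquad b_a:=(1+\ii\zeta_a)^{-1},
\]
where $S$ is the squarefree part of $Q_3$. In terms of the trilinear form $Q$ of $Q_3$,
\[
S(b)=Q(b,b,b)-3\sum_ab_a^2Q(e_a,e_a,b)+2\sum_ab_a^3Q(e_a,e_a,e_a).
\]
We need the following bounds for real vectors, which then extend to complex ones:
\begin{equation}\label{eq:Qbounds}
|Q(x,x',z)|\lesssim\|x\|_4\|x'\|_4|z|,\qquad \sum_a|x_aQ(e_a,e_a,z)|\lesssim\sqrt T\min\{\|x\|_\infty|z|,\|x\|_4\|z\|_4\}.
\end{equation}
The first follows by polarization from $Q(x,x,z)^2\le Q_4(x)Q_2(z)$ and Lemma~\ref{lem:moments}(iii). For the second, let $(B,H)$ represent $(v_a,y(z))$. Then $|B-I/k|\preceq B+I/k$ and $\tr|B-I/k|^3\le2t_a$. Hence $|Q(e_a,e_a,z)|\le\sqrt{2t_a}\,n_a$, where $n_a^2:=\tr((B+I/k)H^2)$. Since $\sum n_a^2\lesssim Q_2(z)$ and $\sum n_a^4\lesssim Q_4(z)$, H\"older's inequality applies. We also see that $\sum_a|Q(e_a,e_a,e_a)|\lesssim T$.

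Put $\vartheta:=\sqrt U+\|\zeta\|_4^2$. Then $b=m-\ii\zeta+r$ with $|r|\le\vartheta$. Also $|b_a|\le1$ and $|b_a^2-1|\le2|\zeta_a|$. Since $Q(m,\cdot,\cdot)=0$, \eqref{eq:Qbounds} gives
\[
S(b)=\ii S_1+O(\vartheta^2(1+|\zeta|^2)),\qquad S_1:=Q_3(\zeta)+3\sum_aQ(e_a,e_a,\zeta)=O(\vartheta|\zeta|).
\]
The argument of $\prod(1+\ii\zeta_a)$ is $S_2:=\sum\arctan\zeta_a=-\mu\cdot\zeta+O(\|\zeta\|_3^3)=O(\vartheta|\zeta|)$. The logarithm of its modulus is $\frac12\sum m_a\zeta_a^2+O(\vartheta^2)$ and lies in $[0,|\zeta|^2]$. So the integrand equals
\[
e^{\sum m_a\zeta_a^2/2}\big(1+\ii S_2+\ii S_1/3\big)+O(\vartheta^2e^{C|\zeta|^2}).
\]
The functions $S_1,S_2$ are odd in $\zeta$ and contribute nothing. The error has mean $O(U)$, since $\E\vartheta^4\lesssim U^2$ and $\E|\zeta|^2=\varkappa$ is small. Finally, $\E e^{\sum m_a\zeta_a^2/2}=\det'(I-K)^{-1/2}\ge1$.
\end{proof}

\subsection{Iteration}
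Call $p$ \emph{terminal} if $k\phi(1)\le c_1$. If $p$ is admissible and not terminal, then $1/k\le\phi(1)/c_1$. By Proposition~\ref{prop:step}(b),(d), there is then an absolute constant $a_0>0$ such that $\Psi_s:=\Phi_s+a_0T$ satisfies
\begin{equation}\label{eq:Psi}
\dd\Psi_s\le(s+C\eta)\Psi_s-a_0T/2\qquad(|s|\le\tfrac14).
\end{equation}
We use weights $x=(k/n)^\lambda$ with $n$ fixed and $|\lambda|\le\frac14$. Write $x'$ for the value of $x$ at $k-1$. For $F\ge0$,
\begin{equation}\label{eq:weight}
\dd(xF)\le x'(\dd F-\lambda F)\quad(\lambda\ge0),\qquad \dd(xF)\le x'(\dd F-\lambda F+C\eta F)\quad(\lambda<0).
\end{equation}

\begin{prop}\label{prop:iterate}
There is an absolute constant $c>0$ with the following property. If $0<s\le\frac14$ and $p\in\mathscr S_n$ satisfies $\Phi_{-s}+T+M\le cs^3$, then $|\cR(p)|\lesssim s^{-2}(\Phi_{-s}+T+M)$.
\end{prop}

\begin{proof}
For polynomials in $k\le n$ variables let $x:=(k/n)^{s/2}\le1$ and
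\[
\cV:=x^{-1}\Psi_{-s}+b_0s(1+x)M,
\]
where $b_0$ is a small absolute constant. Suppose that $\cV\le c's^3$, with $c'$ small in terms of $a_0$ and $b_0$. By \eqref{eq:holder}, the polynomial is admissible, and $\eta/s$ is as small as we wish. If it is not terminal, then \eqref{eq:Psi}, \eqref{eq:weight} and Proposition~\ref{prop:step}(c) give
\[
\dd\cV\le-\frac1{x'}\Big(\frac s4\Psi_{-s}+\frac{a_0}2T\Big)+b_0s\Big(-\frac s2x'M-\frac12|\mu|^2+C(\sqrt{TM}+T+EM)\Big).
\]
We have $Cs\sqrt{TM}\le s^2x'M/2+C^2T/(2x')$. For small $b_0$ we obtain $\dd\cV\le-c_2s(\Phi_{-s}+U)+C\cV E$ with $c_2>0$ absolute. By \eqref{eq:holder}, $E\lesssim(\Phi_{-s}+U)/s$. Hence $\dd\cV\le-c_3s^2E$ with $c_3>0$ absolute.

By Proposition~\ref{prop:step}(a), some index $i$ therefore satisfies
\[
|r_i|\le Cs^{-2}\big(\cV(p)-\cV(q_i)\big).
\]
Replace $p$ by $q_i$ and repeat. The value of $\cV$ does not increase, so all these polynomials are admissible. Since admissibility forces $k$ to be large, we must reach a terminal polynomial. There $|\cR|\lesssim U\lesssim\cV/s$ by Proposition~\ref{prop:terminal}. The bounds on the $|r_i|$ telescope.
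\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
The polynomial $p_{\bA}$ has $M=0$, so the bound by $\cE_2$ follows from Proposition~\ref{prop:iterate}.

Suppose that $\cE_1$ is small. Then $\delta N\ge1$, because $T\ge1/N$. Since $G_\rho\preceq\bS\bS^\top/\max(\rho,\delta)$,
\begin{equation}\label{eq:gap}
\phi(\rho)\le T/\max(\rho,\delta)^2,\qquad \Phi_{\pm1/4}\lesssim\delta^{\pm1/4}\cE_1 .
\end{equation}
Let $n:=\lceil\delta N\rceil$. For $n\le k\le N$ put $x:=(k/n)^{1/4}\ge1$ and
\[
\cV:=x(\Psi_{1/4}+b_0M)+x^{-1}\Psi_{-1/4}.
\]
By \eqref{eq:gap}, $\cV(p_{\bA})\lesssim\cE_1$. While $\cV$ is small, \eqref{eq:holder} gives
\[
U\lesssim\cV/x,\qquad \Theta^2\lesssim\cV,\qquad \eta\lesssim(\cV/x)^{1/3},\qquad E\lesssim\cV x^{-1/2}.
\]
In particular the polynomial is admissible. If it is not terminal, then \eqref{eq:Psi}, \eqref{eq:weight} and Proposition~\ref{prop:step}(c) give
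\[
\dd\cV\le C\eta\cV-x'a_0T/2+x'b_0\big(-M/4+C(\sqrt{TM}+T+EM)\big)\le C(\eta+E)\cV
\]
for small $b_0$. So some index $i$ satisfies
\[
\cV(q_i)+|r_i|\le(1+Cx^{-1/3}/k)\,\cV(p).
\]
Since $\sum_{k>n}(k/n)^{-1/12}/k\le12$, both $\cV$ and the sum of the $|r_i|$ remain $O(\cE_1)$ as we repeat this step. We stop at a terminal polynomial or at $k=n$. In the first case we apply Proposition~\ref{prop:terminal}. In the second case $x=1$, and we apply Proposition~\ref{prop:iterate} with $s=\frac14$. Either way, the remaining term is $O(\cE_1)$.
\end{proof}

\section{Proof of the fluctuation result}\label{sec:clt}

By \eqref{eq:holder} and \eqref{eq:gap}, $\Theta^2\lesssim\cE(\bA)$. So Lemma~\ref{lem:green} gives $\max_iG_{ii}\lesssim\cE(\bA)^{1/2}$ when $\cE(\bA)\le1$. We first check that $\cE$ is stable under bounded changes of the entries.

\begin{lemma}\label{lem:compare}
If $\bB$ is doubly stochastic and $e^{-1}\bA\le\bB\le e\bA$ entrywise, then $\cE(\bB)+\cE(\bB^\top)\lesssim\cE(\bA)$.
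\end{lemma}

\begin{proof}
Clearly $T(\bB)\le e^3T(\bA)$. Since $h^\top(\bI-\bA\bA^\top)h=\min_z\sum\bA_{ij}(h_i-z_j)^2$, we have $\bI-\bB\bB^\top\succeq e^{-1}(\bI-\bA\bA^\top)$. This settles $\cE_1$.

Let $z$ be the $j$th column of $\bB-\bJ$. The $j$th diagonal entry of $G_\rho(\bB^\top)$ is
\[
z^\top(\bI-(1-\rho)\bB\bB^\top)^{-1}z\le e\,z^\top(\bI+G_\rho(\bA))z\le e\sum_i\bB_{ij}^2+e\sum_i\bB_{ij}G_\rho(\bA)_{ii},
\]
where the last step uses convexity. Thus $\phi_{\bB^\top}\lesssim T(\bA)+\phi_{\bA}$. Applying this once more, with $\bB^\top$ in both roles, bounds $\phi_{\bB}$.
\end{proof}

\begin{lemma}[Laplace transform]\label{lem:laplace}
There is an absolute constant $C_0$ such that, if $\cE=\cE(\bA)$ is small and $\varrho:=4\|g\|_\infty+C_0\cE^{1/4}\|g\|_{\bA}<1$, then
\[
\log\E e^{\Upsilon(g)}=\tfrac12e^{O(\varrho)}V(g)+O\big(\cE+\cE^{1/2}\|g\|_{\bA}\big).
\]
\end{lemma}

\begin{proof}
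Let $\bB=\bB(t)$ be the doubly stochastic matrix with entries $\bA_{ij}e^{tg_{ij}-a_i(t)-b_j(t)}$. It exists by \cite{SK}. It is smooth in $t$ by the implicit function theorem, since the support of $\bA$ is a connected bipartite graph. Differentiating the row and column sums shows that $(\dot a_i+\dot b_j)$ is the orthogonal projection of $g$, for the norm $\|\cdot\|_{\bB}$, onto the matrices of this form. Let $\hat g$ be the residual, so that $\dot\bB_{ij}=\bB_{ij}\hat g_{ij}$. With $F(t):=\sum a_i+\sum b_j$, we have
\[
\E e^{\sum_ig_{i\sigma(i)}}=e^{F(1)}\frac{\per\bB(1)}{\per\bA},\qquad F(0)=0,\qquad F'=\sum\bB_{ij}g_{ij},\qquad F''=\|\hat g\|_{\bB}^2 .
\]

As long as $e^{-1}\bA\le\bB\le e\bA$, Lemma~\ref{lem:compare} applies. The normal equations give $\dot a_i=\sum_j\bB_{ij}g_{ij}-(\bB\dot b)_i$. If $\bar b$ is the average of $\dot b$, then by Cauchy--Schwarz,
\[
|(\bB\dot b)_i-\bar b|^2\le G(\bB)_{ii}\;\dot b^\top(\bI-\bB^\top\bB)\dot b\le G(\bB)_{ii}\,\|g-\hat g\|_{\bB}^2\lesssim\cE^{1/2}\|g\|_{\bA}^2 .
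\]
The same argument applies to $\dot b_j$. The averages of $\dot a$ and $\dot b$ add up to $\frac1N\sum\bB_{ij}g_{ij}$. Therefore $\|\hat g\|_\infty\le\varrho$. By continuity, $e^{-\varrho}\bA\le\bB(t)\le e^{\varrho}\bA$ for all $t\in[0,1]$. In particular $F''=e^{O(\varrho)}V(g)$.

By Theorem~\ref{thm:main}, it remains to bound the change in $-\frac12\log\det(\bI+\bJ-\bB\bB^\top)$. Its derivative in $t$ is
\[
\sum_{i,j}\dot\bB_{ij}\bB_{ij}+\tr(G(\bB)\cQ),\qquad \cQ(h):=h^\top\dot\bB\bB^\top h .
\]
The first term is at most $\|\hat g\|_{\bB}T(\bB)^{1/2}$ in absolute value. Let $z=\bB^\top h$. As $\dot\bB$ has zero row and column sums, $\cQ(h)=-\frac12\sum\dot\bB_{ij}(h_i-z_j)^2$. Also
\[
\sum\bB_{ij}(h_i-z_j)^4\le4\sum\bB_{ij}(h_i-z_j)(h_i^3-z_j^3)=4\cL(h,h^3).
\]
Thus $|\cQ(h)|\le\|\hat g\|_{\bB}\cL(h,h^3)^{1/2}$. By Lemma~\ref{lem:green}, the derivative is $O(\cE^{1/2}\|g\|_{\bA})$.
\end{proof}

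\begin{proof}[\textbf{Proof of Theorem~\ref{thm:clt}}]
If $\|g\|_\infty\to0$, then Lemma~\ref{lem:laplace}, applied to $tg$, gives $\E e^{t\Upsilon(g)}\to e^{t^2v/2}$ for every real $t$. This implies convergence in distribution and of all moments.

In general, by \eqref{eq:lind} we may choose $\varepsilon\to0$ so slowly that the set $\mathcal B:=\{(i,j):|g_{ij}|>\varepsilon\}$ satisfies $\sum_{\mathcal B}\bA_{ij}(1+g_{ij}^2)\to0$. Lemma~\ref{lem:laplace}, applied to one fifth of the indicator of $\mathcal B$, gives
\[
\E\exp\big(\tfrac15\#\{i:(i,\sigma(i))\in\mathcal B\}\big)\to1 .
\]
So $\sigma$ avoids $\mathcal B$ with probability tending to one. Setting $g$ to zero on $\mathcal B$ thus changes $\Upsilon(g)$ by $o(1)$ in probability. It changes $V(g)$ by $o(1)$, and the first case applies.
\end{proof}

\section{Proofs of the corollaries and of optimality}\label{sec:cor}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:L2}}]
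The number $\bA_{ij}^2$ is the integral of $W_N^2$ over one cell. By uniform integrability, $\max\bA_{ij}\to0$. Hence $T\le\|W_N\|_2^2\max\bA_{ij}\to0$. The operators $\cS_N$ with kernels $W_N-1$ have the same nonzero singular values as $\bS$, and they converge to $\cS$ in Hilbert--Schmidt norm. So $\delta\to1-\|\cS\|^2>0$, and $\cS_N^*\cS_N\to\cS^*\cS$ in trace norm. The Fredholm determinant is continuous in that norm \cite[Theorem 3.4]{Sim}, and Theorem~\ref{thm:main} applies.

If $\|\cS\|=1$, then by compactness the norm is attained at a function of mean zero. For $W>0$, the equality case of Jensen's inequality forces this function to be constant, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:tables}}]
Let $\bA$ consist of blocks of size $r_i\times c_j$ with entries $Z_{ij}/(r_ic_j)$. It is doubly stochastic, the nonzero singular values of $\bS$ are the nonzero $s_l$, and $\cE_1=\cE_Z$. Exactly $\prod r_i!\prod c_j!/\prod x_{ij}!$ permutations have block counts $x$ (see \cite{Bar} and \cite[Proposition 4.1]{DLP}). Hence the block counts of $\sigma\sim\mathsf P_{\bA}$ have the law of $\mathbf X$, and the probability in question equals
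\[
e^{-N}\per(\bA)\prod_i\frac{r_i^{r_i}}{r_i!}\prod_j\frac{c_j^{c_j}}{c_j!}.
\]
For a block-constant $g$, the minimum defining $V(g)$ is attained at block-constant $a,b$, by convexity. Now apply Theorems~\ref{thm:main} and \ref{thm:clt}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:mallows}}]
In this proof constants depend on $\alpha$. Let $w:=N\beta^{-1/\alpha}\in[\sqrt N,N]$ and $k_{ij}:=\exp(-|i-j|^\alpha/w^\alpha)$. By symmetry, $\bA_{ij}=x_ik_{ij}x_j$. Partition $[N]$ into consecutive intervals $I_l$ of length comparable to $w$.

Summing $1\gtrsim x_i\sum_{j\in I_l}x_j$ over $i\in I_l$ gives $\sum_{I_l}x_j\lesssim\sqrt w$. Hence $1/x_i=\sum_jk_{ij}x_j\lesssim\sqrt w$ for all $i$. Inserting this lower bound on the $x_j$ into the same identity gives $1/x_i\gtrsim\sqrt w$. Thus $\bA_{ij}\asymp k_{ij}/w$ and $T\asymp N/w^2$.

Next, $(\bA^2)_{ij}\gtrsim1/w$ when $i,j$ lie in equal or adjacent intervals. Suppose that $\cL(h)\le1$, and let $\bar h_l$ be the average of $h$ on $I_l$. Then
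\[
\sum_l\sum_{j\in I_l}(h_j-\bar h_l)^2\lesssim1,\qquad \sum_l(\bar h_l-\bar h_{l+1})^2\lesssim1/w .
\]
It follows that $|(\bA h)_a-\bar h_l|\lesssim w^{-1/2}$ for $a\in I_l$. Therefore
\[
\cG(e_a-e_b)=\max_{\cL(h)\le1}\big((\bA h)_a-(\bA h)_b\big)^2\lesssim(w+|a-b|)/w^2 .
\]
In \eqref{eq:var} take $y=e_a-\one/N$, and let $d+\one/N$ be uniform on an interval of $\min\{N,\lceil w/\sqrt\rho\rceil\}$ points containing $a$. By convexity,
\[
\gamma_a(\rho)\lesssim\min\{N/w^2,1/(w\sqrt\rho)\},\qquad\text{so}\qquad \phi(\rho)\lesssim Nw^{-2}\min\{N^2,1/\rho\}.
\]
With $s=1/\log N$ we get $\Phi_{-s}\lesssim Nw^{-2}\log N$. Hence $\cE_2\lesssim Nw^{-2}\log^4N$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:sharp}}]
For small $t,t'\ge0$, expanding along the diagonal gives
\[
\frac{N^N}{N!}\per((1-t)\bJ+t'\bI)=(1-t)^N\sum_{j\le N}\frac1{j!}\Big(\frac{Nt'}{1-t}\Big)^j=(1-t)^Ne^{Nt'/(1-t)}(1+O(e^{-N})).
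\]
With $t'=t$ we get $\log\cD(\bA)=N(t^2/2+2t^3/3+O(t^4))+O(e^{-N})$. This proves (iii), since $\int|W_N-1|^r\asymp N^{r/2-1}$ there for $1\le r<2$. The determinant is $(1-t^2)^{N-1}$, so
\[
\cR(\bA)=\tfrac23Nt^3+O(Nt^4+t^2+e^{-N}).
\]
As $T\sim Nt^3$ in (i), this proves (i).

Multiplying the diagonal of $\bA$ by $e^u$ corresponds to $t'=t+(e^u-1)(t+(1-t)/N)$. So for small $|u|$, the number of fixed points has log-Laplace transform $(e^u-1)(Nt/(1-t)+1)+o(1)$, whereas $\tr\bA=Nt+1-t$. Taking $u$ of order $(Nt)^{-1/2}$ gives the limit law in (ii). By symmetry the optimal $a_i+b_j$ in $V(g)$ is constant, so $V(g)=\|g\|_{\bA}^2+O(t)\to1$.

In (iv), $T\sim2/n$, and the determinant equals $\delta\sim4b/n$. Counting permutations by the number $x$ of rows in the first block that are matched to the second block,
\[
\per\bA=\Big(\frac{n!}{n^n}\Big)^2\Big(1-\frac bn\Big)^{2n}\sum_x\binom nx^2\Big(\frac b{n-b}\Big)^{2x}.
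\]
By Stirling's formula and dominated convergence, $e^{\cR(\bA)}\to\sqrt{4\pi b}\,e^{-2b}I_0(2b)$, where $I_0$ is the modified Bessel function. This limit is $1+1/(16b)+O(b^{-2})$.
\end{proof}

\end{document}
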